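\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\HBM}{H^{\mathrm{BM}}_*}
\newcommand{\Mb}{\overline{M}_{g,k}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
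\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf The cohomological crepant resolution conjecture for Hilbert--Chow morphisms of symplectic four-manifolds and complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed symplectic four-manifold or a compact complex surface. We prove a SYM-HILB correspondence, in all genera, between the degree zero extended Gromov--Witten classes of $[\Sym^n(M)]$ and the extremal Gromov--Witten classes of $\Hilb^n(M)$. In the symplectic case $\Hilb^n(M)$ is a symplectic resolution which we construct, and which is deformation equivalent to the usual one when $M$ is K\"ahler. Thus Ruan's Cohomological Crepant Resolution Conjecture holds for these resolutions with no algebraicity or K\"ahler hypothesis. The correspondence is local, and it also holds for noncompact manifolds and in families.
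\end{abstract}

\setcounter{section}{-1}

\section{Introduction}
\subsection{Overview}
Let $S$ be a complex surface and let $n\ge2$. The symmetric product $\Sym^n(S)=S^n/\fS_n$ has two smooth models. One is the orbifold $[\Sym^n(S)]$. The other is the Hilbert scheme, or Douady space, $\Hilb^n(S)$, for which the Hilbert--Chow morphism
$$\rho\colon\Hilb^n(S)\to\Sym^n(S)$$
is a crepant resolution. Curves contracted by $\rho$ are called extremal. Their 3-point invariants deform the cup product of $\Hilb^n(S)$ with one parameter $q$, and the value at $q=-1$ is the quantum corrected product. This is a basic example for the Cohomological Crepant Resolution Conjecture (CCRC).

\begin{conj}[\cite{R}]
The quantum corrected cohomology ring of a crepant resolution of a Gorenstein orbifold is isomorphic to the Chen--Ruan cohomology ring of the orbifold.
\end{conj}

For projective surfaces with trivial canonical class, CCRC follows from Lehn--Sorger \cite{LS}, Fantechi--G\"ottsche \cite{FG} and Uribe \cite{U}. For $\bC^2$, Okounkov--Pandharipande \cite{OP1} and Bryan--Graber \cite{BG} matched the equivariant genus zero theories under $q=-e^{iu}$, and Pandharipande--Tseng \cite{PT1} did so in all genera. Cheong \cite{Ch} proved the equality of 3-point functions, with $q$ and $u$ unspecialized, for all smooth toric surfaces. Li and Qin \cite{LQ} deduced CCRC for simply connected projective surfaces. Most recently, Nesterov \cite{N2} proved the extremal correspondence for all projective surfaces and all genera, by wall-crossing to Fulton--MacPherson spaces, and announced cycle-valued and torus-equivariant versions.

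Both sides of the conjecture make sense outside algebraic geometry. Voisin \cite{V1,V2} constructed Hilbert schemes of almost complex and symplectic four-manifolds. Grivaux \cite{Gr} proved the ring isomorphism for symplectic four-manifolds with torsion first Chern class, where no quantum correction is needed. Our aim is to treat arbitrary $c_1$, with the quantum corrections, for all symplectic four-manifolds and all complex surfaces.

We need a model of the symplectic Hilbert scheme in which the extremal curves can be found exactly, so we give a direct construction.

\begin{prop}\label{exist}
Let $M$ be a closed connected symplectic four-manifold. The construction of Sect.~\ref{s:hilb} gives a closed symplectic manifold $\Hilb^n(M)$, well defined up to symplectic deformation, and a map $\rho\colon\Hilb^n(M)\to\Sym^n(M)$ which is locally isomorphic to the Hilbert--Chow morphism of $\bC^2$. If $M$ is K\"ahler, then $\Hilb^n(M)$ is deformation equivalent to the Douady space with a K\"ahler form.
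\end{prop}

Let $\beta$ be the class of an extremal line. For $k\ge1$ and $2g-2+k>0$, consider the series of Gromov--Witten classes in $H^*(\Mb)$,
$$
\Omega^{\Hilb}_{g,k}(q)=\sum_{d\ge0}q^d\,\Omega^{\Hilb}_{g,k,d\beta},
\qquad
\Omega^{\Sym}_{g,k}(u)=\sum_{m\ge0}\frac{u^m}{m!}\,\Omega^{\Sym}_{g,k,m}.
$$
The second one counts degree zero twisted stable maps with $m$ extra markings at which the monodromy is a transposition. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a closed connected symplectic four-manifold, or a compact connected complex surface, not necessarily K\"ahler. There is an explicit isometric isomorphism
$$L\colon H^*_{\mathrm{orb}}([\Sym^n(M)];\bC)\to H^*(\Hilb^n(M);\bC)$$
with the following properties for all $g$, $k$ and all classes $\alpha_1,\dots,\alpha_k$.
\begin{enumerate}
\item[(a)] The series $\Omega^{\Hilb}_{g,k}(L\alpha_1,\dots,L\alpha_k)(q)$ is a rational function of $q$. At each of its poles in $\bC$, the number $-q$ is a root of unity of order between $2$ and $n$.
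\item[(b)] Under $q=-e^{iu}$,
$$\Omega^{\Sym}_{g,k}(\alpha_1,\dots,\alpha_k)(u)=\Omega^{\Hilb}_{g,k}(L\alpha_1,\dots,L\alpha_k)(q).$$
\end{enumerate}
\end{thm}

The values $q=-1$ and $q=0$ give two consequences.

\begin{cor}\label{ccrc}
For every such $M$, the Chen--Ruan cohomology ring of $[\Sym^n(M)]$ is isomorphic to the quantum corrected cohomology ring of $\Hilb^n(M)$.
\end{cor}

\begin{cor}\label{cup}
For every such $M$, the extended 3-point functions of $[\Sym^n(M)]$ determine the cup product of $\Hilb^n(M)$.
\end{cor}

We prove more, in Theorem \ref{general}: the correspondence is an identity of Borel--Moore classes over the symmetric product. It holds for families of complex or almost complex four-manifolds, compact or not. In this form it contains the theorems of Cheong and Nesterov. We do not treat curve classes that are not extremal; for 3-point functions of toric del Pezzo surfaces these are handled in \cite{N1}. We also do not compare our symplectic form with Voisin's.

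Like \cite{Ch,LQ,N2}, we reduce to the affine plane. The reduction here is topological. It combines deformation to the normal cone with the Euler class argument of Atiyah and Bott \cite{AB}. The virtual class enters only through the four properties listed in Sect.~\ref{s:vir}.

\subsection{Outline}
Sect.~\ref{s:sym} treats the orbifold and proves a vanishing criterion for locally defined homology classes. Sect.~\ref{s:hilb} constructs the resolution, its symplectic form and its extremal classes. In Sect.~\ref{s:corr} we apply the criterion to the difference of the two theories.

\subsection{Setting}
Cohomology and Borel--Moore homology $\HBM$ have complex coefficients. The integers $n,g,k$ are fixed, and $\bE$ is the Hodge bundle on $\Mb$. We normalize $d^c$ so that $dd^c|x|^2$ is the standard K\"ahler form of $\bC^2$.

\paragraph{Notation.}
\begin{enumerate}
\item For a set partition $P$ of $\{1,\dots,n\}$, let $|P|$ be the number of blocks and $\fS_P$ the Young subgroup. Sums and products over $b$ run over the blocks with at least two elements.

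\item Let $\fh_b\subset\bR^b$ be the hyperplane of vectors with sum zero. Let $F_j\subset\Hilb^j(\bC^2)$ be the locus with centre of mass zero, so that $\Hilb^j(\bC^2)=\bC^2\times F_j$. Put
$$V_P=\bigoplus_b\bC^2\otimes\fh_b,\qquad F_P=\prod_bF_{|b|}.$$
The crepant resolution $F_P\to V_P/\fS_P$ is equivariant for $\prod_bGL_2(\bC)$.

\item A \emph{family} is a submersion $W\to A$ to an oriented manifold, with a fibrewise action of $\fS_n$ and an invariant complex structure $J$ on the bundle $T_{W/A}$. We require that every stabilizer be some $\fS_P$, acting on $T_{W/A}$ as the sum of $V_P$ and a trivial representation. The word ``holomorphic'' refers to the fibres over $A$. The main example is $W=M^n$ over a point.

\item Put $B=W/\fS_n$. The stratum $\Sigma_P\subset W$ is the locus with stabilizer exactly $\fS_P$. Its normal bundle is
$$N_P=\bigoplus_bT_b\otimes\fh_b$$
for complex bundles $T_b$ of rank two. For $W=M^n$, the fibre of $T_b$ is the tangent space of $M$ at the point labelled by $b$.

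\item Let $\Pi(q)$ be the product of the cyclotomic polynomials of orders $2,\dots,n$, evaluated at $-q$. It does not vanish at $q=0$ or $q=-1$.
\end{enumerate}

\section{Symmetric product stack}\label{s:sym}
\subsection{Linear structures}
Complex connections on the bundles $T_b$, along the fibres over $A$, give an almost complex structure on the total space $N_P$. It is standard on the fibres of $\pi\colon N_P\to\Sigma_P$, and it is pulled back from $\Sigma_P$ on the horizontal spaces.

A \emph{tube} along $\Sigma_P$ consists of such connections and a germ, along the zero section, of a holomorphic $\fS_P$-equivariant open embedding $\phi_P\colon N_P\to W$ over $A$. It must induce the identity on $\Sigma_P$ and on its normal bundle.

If $P'$ refines $P$, there are orthogonal decompositions
\begin{equation}\label{split}
\fh_b=\fh_b^{\fS_{P'}}\oplus\bigoplus_{b'\subset b}\fh_{b'}.
\end{equation}
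They make $N_P$ a vector bundle over $N_P^{\fS_{P'}}$, with the pulled back connections. So a tube along $\Sigma_P$ induces tubes along the strata $\Sigma_{P'}$ in its image.

A \emph{linear structure} on $W$ is an $\fS_n$-invariant choice of tubes such that, near each $\Sigma_P$, all tubes are induced by that of $\Sigma_P$. It is \emph{unitary} if the $T_b$ also carry Hermitian metrics which are preserved by the connections and are invariant and compatible in the same way. This is a linear version of Mather's control data \cite{Ma}.

We call a family \emph{admissible} if it is \emph{complex}, meaning that $J$ is integrable on the fibres, or \emph{linear}, meaning that it comes with a linear structure. The two classes are treated in parallel. Each is closed under base change and under passing to invariant open subsets.

\begin{lem}\label{tubes}
Let $M\to A$ be a submersion with four-dimensional fibres and a fibrewise nondegenerate two-form. Let $W$ be its $n$-th fibre power, with the product form $\omega$. Then $W$ has an invariant $\omega$-tame $J$ with a unitary linear structure. These data may be prescribed near a closed subset of $A$.
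\end{lem}

\begin{proof}
The data are the sections of a sheaf on $B$. Hence germs given along a closed set extend to a neighbourhood of it.

Suppose that the data are defined near a closed invariant neighbourhood $C$ of the prescribed part and of the strata with fewer than $\ell$ blocks. Let $|P|=\ell$. The splitting
$$T_{W/A}|_{\Sigma_P}=T_{\Sigma_P/A}\oplus\bigoplus_bT_b\otimes\fh_b$$
is $\omega$-orthogonal. An invariant tame complex structure on it amounts to tame complex structures on $T_{\Sigma_P/A}$ and on the $T_b$. Tame complex structures, Hermitian metrics and unitary connections form contractible spaces, so they extend from $C\cap\Sigma_P$ to $\Sigma_P$. The map $\phi_P$ extends too: for an invariant Riemannian metric on the fibres, interpolate linearly between $\exp_x^{-1}\phi_P(x,v)$ and $v$. These choices can be made invariantly.

Transport the structure of $N_P$ by $\phi_P$. This defines the data near $\Sigma_P$, and they agree with the old ones along $C\cap\Sigma_P$. Tameness holds along $\Sigma_P$, hence nearby. Induction on $\ell=1,\dots,n$ finishes the proof.
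\end{proof}

Given a unitary linear structure, call a two-form $\omega$ \emph{normal} if near each $\Sigma_P$ it equals
$$\omega_P:=\pi^*(\omega|_{\Sigma_P})+dd^c|v|^2,$$
where $v$ is the fibre coordinate of the tube.

\begin{lem}\label{normal}
Let $W$ be compact with a unitary linear structure, let $A$ be a point, and let $\omega$ be an invariant symplectic form taming $J$. Then $\omega$ is cohomologous to an invariant normal form taming $J$.
\end{lem}

\begin{proof}
Suppose that $\omega$ is normal near the strata with fewer than $\ell$ blocks, and let $|P|=\ell$. By \eqref{split}, the germ of $\omega_P-\omega$ along $\Sigma_P$ vanishes outside a compact subset of $\Sigma_P$. This closed form pulls back to zero on $\Sigma_P$. Radial integration gives a primitive $\gamma=O(|v|)$, whose germ vanishes outside the same compact set.

Choose a cutoff $\chi(|v|)$ which equals $1$ near $v=0$, has small support, and satisfies $|v|\,|d\chi|\le\eta$. A slowly varying function of $\log|v|$ does this for any $\eta>0$. Then
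$$\omega+d(\chi\gamma)=(1-\chi)\,\omega+\chi\,\omega_P+O(\eta).$$
Both $\omega$ and $\omega_P$ tame $J$ along $\Sigma_P$. So the new form tames $J$ when $\eta$ and the support are small. It is normal near $\Sigma_P$ and unchanged near the smaller strata. Do this invariantly for all $P$ with $\ell$ blocks, and induct on $\ell$.
\end{proof}

\subsection{Chen--Ruan cohomology and extended classes}
For a family $W$, put
$$\Ib=\Big(\coprod_{\sigma\in\fS_n}W^\sigma\Big)\Big/\fS_n,
\qquad
Y(W)=\Ib\times_B\dots\times_B\Ib\quad(k\text{ factors}).$$
We use the same notation for invariant subsets of $W$. The Chen--Ruan cohomology of $[W/\fS_n]$ is $H^*(\Ib)$. The degree on the sector of $\sigma$ is shifted by $2\,\age(\sigma)$, where $\age(\sigma)$ is $n$ minus the number of cycles.

Let $\cK_m$ be the moduli space of degree zero twisted stable maps to the fibres of $[W/\fS_n]\to A$, of genus $g$ with $k+m$ markings, whose monodromy at each of the last $m$ markings is a transposition \cite{CR,AGV}. A point of $\cK_m$ is an admissible $\fS_n$-cover $\widetilde C\to C$ with an equivariant locally constant map $f\colon\widetilde C\to W$.

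The space $\cK_m$ is a smooth orbifold, proper over $B$. Its virtual class is the Euler class of the bundle with fibres $H^1(\widetilde C,f^*T_{W/A})^{\fS_n}$. We push it forward by the first $k$ evaluation maps and the forgetful map, and set
$$\Theta^{\Sym}(W/A)=\sum_{m\ge0}\frac{u^m}{m!}\,(\mathrm{ev}\times\mathrm{ft})_*[\cK_m]^{\vir}\ \in\ \HBM(Y(W)\times\Mb)[[u]].$$

For $W=M^n$ with $M$ compact, capping with $\alpha_1\otimes\dots\otimes\alpha_k$ and projecting to $\Mb$ gives $\Omega^{\Sym}_{g,k}(\alpha_1,\dots,\alpha_k)$. The class depends only on the invariant homotopy class of $J$. So the structure of Lemma \ref{tubes} gives the same class as a tame product structure.

\subsection{A vanishing criterion}
Fix one of the two admissible classes, and fix the dimension of the fibres. A \emph{natural class} assigns to every such family an element
$$\delta(W/A)\in\HBM(Y(W)\times\Mb),$$
compatibly with base change and with restriction to invariant open subsets. We also require that its components have degree at least $\dim A-c$, for a constant $c$. Here base change is the Gysin pullback along a smooth map of oriented manifolds. The coefficients of $\Theta^{\Sym}$ are natural classes.

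Suppose that every nonempty stratum of $W$ has at least $\ell$ blocks. Then $\Sigma=\coprod_{|P|=\ell}\Sigma_P$ is a closed submanifold. Its normal bundle $N$ is an admissible family over $A$ of the same class. We call such a family $N$ \emph{conical}.

The quotient $\Sb=\Sigma/\fS_n$ is an oriented manifold, and $Y(\Sigma)$ is a finite covering of it. The $k$-th fibre power $\mathcal E$ of $\Ib(N)$ over $\Sb$ is the total space of an orbifold vector bundle over $Y(\Sigma)$. Its fibres are finite quotients of the spaces $\bigoplus_jV_P^{\sigma_j}$, and it contains $Y(N)$ as a closed subset. Define the \emph{residue}
$$\res\delta(N/A)\in H^*(Y(\Sigma)\times\Mb)$$
by pushing forward to $\mathcal E\times\Mb$, taking the Poincar\'e dual, and restricting to the zero section.

\begin{prop}\label{vanish}
A natural class whose residue vanishes on every conical family is zero.
\end{prop}

\begin{proof}
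We show by descending induction on $\ell$ that $\delta(W/A)=0$ whenever all strata of $W$ have at least $\ell$ blocks. For $\ell=n+1$ the space $W$ is empty. For the induction step, let $\Sigma$ and $N$ be as above.

Let $\cD\to A\times\bC$ be the deformation to the normal cone of $\Sigma$. Its fibre over $t\ne0$ is $W$, and its fibre over $t=0$ is $N$. For a complex family this is the usual construction, with smooth parameters. For a linear family, let $\phi\colon U\to W$ be the tube along $\Sigma$, with $U\subset N$ so small that $\phi$ preserves the linear structures. Glue
$$\{(v,t)\in N\times\bC: tv\in U\}\quad\text{to}\quad W\times\bC^\times$$
by $(v,t)\mapsto(\phi(tv),t)$. Scalar multiplication preserves the linear structure of $N$, so $\cD$ is a linear family.

In both cases $\bC^\times$ acts on $\cD$. It rescales $t$ with weight $-1$ and acts on $N$ by scalars. Put
$$W'=\big(\cD\times(\bC^{r+1}\setminus0)\big)/\bC^\times,
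\qquad
\Lambda=\big(\bC\times(\bC^{r+1}\setminus0)\big)/\bC^\times.$$
Then $\Lambda$ is a line bundle over $\bP^r$, and $W'$ is an admissible family over $A\times\Lambda$. Over a point of $\Lambda$ outside the zero section it is $W$. Over the zero section it is the conical family $N\otimes\cO(1)\to A\times\bP^r$. The union of its strata with $\ell$ blocks is $\Sigma\times\Lambda$.

By induction, $\delta(W')$ restricts to zero on the complement of $Y(\Sigma)\times\Lambda\times\Mb$. The localization sequence gives $\delta(W')=\iota_*a$, where $\iota$ is the inclusion of that subset. By Poincar\'e duality we may regard $a$ as an element of
$$H^*(Y(\Sigma)\times\Lambda\times\Mb)=H^*(Y(\Sigma)\times\Mb)[h]/(h^{r+1}),$$
where $h$ is the hyperplane class. We can choose $a$ with degree bounded independently of $r$.

Now change base to the zero section. The residue of $\iota_*a$ is $e(\mathcal E)\,a$, up to a nonzero locally constant factor, where $\mathcal E$ is formed from $N\otimes\cO(1)$. So $e(\mathcal E)\,a=0$. On each component of $Y(\Sigma)$, the class $e(\mathcal E)$ is a monic polynomial in $h$ of degree at most $2nk$. For large $r$ this forces $a=0$. Hence $\delta(W')=0$, and base change to a point outside the zero section gives $\delta(W/A)=0$.
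\end{proof}

\section{Hilbert scheme of points}\label{s:hilb}
\subsection{The resolution and the Nakajima correspondence}
Every admissible family has a resolution $\rho\colon X\to B$. Here $X\to A$ is a submersion with a complex structure $J$ on $T_{X/A}$, and $\rho$ is proper and an isomorphism over the free locus.

A complex family is locally $A\times\bC^s\times V_P$, and we take $A\times\bC^s\times F_P$. By Haiman's theorem \cite{H}, $\bC^s\times F_P$ is the Hilbert scheme of $\fS_P$-orbits in $\bC^s\times V_P$. So equivariant changes of coordinates lift. For $W=S^n$ we obtain the Douady space of $S$.

For a linear family, let $\widetilde N_P\to\Sigma_P$ be the bundle with fibre $F_P$ associated with the $T_b$. The connections make it almost complex, and we use it to resolve the tube along $\Sigma_P$. Near a point of $V_P$ with stabilizer $\fS_{P'}$, a subscheme splits into clusters indexed by the blocks of $P'$. Recording their centres of mass identifies $F_P$ locally with $V_P^{\fS_{P'}}\times F_{P'}$, equivariantly for $\prod_bGL_2(\bC)$. So the resolutions of compatible tubes agree, and they glue.

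In both cases $\rho$ is locally the product of a Euclidean space with $F_P\to V_P/\fS_P$. In particular it is crepant. Let $E\subset X$ be the exceptional divisor and put $D=-[E]/2$. The \emph{degree} of a contracted curve is its pairing with $D$. The extremal line $\beta$ has degree one.

Let $\sigma\in\fS_n$, and let $P$ be its partition into cycles. Let $Z_\sigma\subset W^\sigma\times_BX$ be the closure of $\Sigma_P\times_BX$. Locally it is the product of a Euclidean space with a complex variety, so it has a fundamental class. Let $Z$ be the image in $\Ib\times_BX$ of the cycle
$$\frac1{n!}\sum_{\sigma\in\fS_n}(-i)^{\age(\sigma)}[Z_\sigma].$$
Define
\begin{equation}\label{L}
L\colon H^*(\Ib)\to H^*(X),\qquad L(\alpha)=\mathrm{pr}_{X*}(Z\cap\alpha).
\end{equation}
For an algebraic surface, $Z_\sigma$ is the correspondence that defines a product of Nakajima creation operators. So $L$ sends a cohomology-weighted partition to $(-i)^{\age}$ times the corresponding Nakajima class. It is the map used in \cite{Ch,PT1}.

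\begin{lem}\label{iso}
The map $L$ is an isomorphism for every admissible family.
\end{lem}

\begin{proof}
The cycle $Z$ defines a morphism in the derived category of sheaves on $B$, from the direct image of $\bC_{\Ib}$, shifted by the ages, to $R\rho_*\bC_X$. Its stalk at a point of $\Sigma_P$ is the map $L$ for $V_P$. That map is an isomorphism by the theorem of Nakajima \cite{Na} and Grojnowski \cite{Gj} for $\bC^2$, together with the K\"unneth formula.
\end{proof}

\subsection{The symplectic form}
We need K\"ahler forms on $\Hilb^j(\bC^2)$ which are exactly products when the support falls into distant parts. The quasi-ALE metrics of Joyce \cite{J} have this behaviour asymptotically.

Call a function $\varphi$ on the complement of $E$ a \emph{potential} if, for local equations $s$ of $E$, the function $\varphi-\log|s|$ extends smoothly and is strictly plurisubharmonic. Then $dd^c\varphi$ extends to a K\"ahler form.

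\begin{lem}\label{pot}
There are $R>0$ and functions $\psi_1=0,\psi_2,\dots,\psi_n$, where $\psi_j$ is defined on $j$-element subsets of $\bC^2$, with the following properties.
\begin{enumerate}
\item[(i)] $\psi_j$ is invariant under translations and under $U(2)$.
\item[(ii)] $\sum|x_i|^2+\psi_j$ is a potential on $\Hilb^j(\bC^2)$.
\item[(iii)] $\psi(x'\cup x'')=\psi(x')+\psi(x'')$ whenever $\mathrm{dist}(x',x'')>R$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v$ for the centred configuration. Let $\Delta_1,\Delta_2,\dots$ be an orthonormal basis, for a $U(2)$-invariant inner product, of the alternating polynomials in $v$ up to a large fixed degree. The variety $F_j$ is the Proj of the graded algebra generated by the alternating polynomials, and their pairwise products generate the ideal of $E$ \cite{H}. So the $\Delta_a$ embed $F_j$ in a projective space, and
$$\chi_j=\log\sum_a|\Delta_a(v)|^2$$
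is a potential on $F_j$. Put $\chi_1=0$. We construct $\psi_j$ by induction, with the additional property
\begin{equation}\label{growth}
\psi_j-\chi_j=O(\log(2+|v|)).
\end{equation}

If $|v|\ge r_0$, with $r_0$ large, the configuration splits into two parts at distance greater than $R$. Define $\psi^{\mathrm{out}}$ there by (iii). Passing to a common refinement shows that it does not depend on the splitting. The function $\varphi^{\mathrm{out}}=|v|^2+\psi^{\mathrm{out}}$ is a potential on this part of $F_j$.

Consider the set of pairs of subschemes, of lengths $j'$ and $j''$ with $j'+j''=j$, at distance at least $R$ and with total centre of mass zero. On this set, $\exp(\chi_j-\chi_{j'}-\chi_{j''})$ is positive, continuous and semialgebraic, and $|v|$ is proper. So this function and its inverse grow at most polynomially in $|v|$. By induction, $\psi^{\mathrm{out}}$ satisfies \eqref{growth}. Hence $\varphi^{\mathrm{out}}-\chi_j\to\infty$ as $|v|\to\infty$.

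Choose $c$ with $\chi_j+c>\varphi^{\mathrm{out}}+1$ on $r_0\le|v|\le r_0+1$. Let $\varphi$ be $\chi_j+c$ for $|v|\le r_0$. For $|v|\ge r_0$, let it be a regularized maximum of $\chi_j+c$ and $\varphi^{\mathrm{out}}$ which equals the maximum where the two differ by at least $1$ \cite[Lemma I.5.18]{D}. The regularized maximum commutes with adding the same function to both arguments, so $\varphi$ is a potential. It equals $\varphi^{\mathrm{out}}$ outside a compact set. Put $\psi_j=\varphi-|v|^2$ and enlarge $R$.
\end{proof}

Put $\psi_j^\eps(x)=\eps^2\psi_j(x/\eps)$, and let $\kappa_\eps$ be the K\"ahler form $dd^c(\sum|x_i|^2+\psi^\eps_j)$. Every subscheme splits into clusters of diameter at most $nR\eps$, at mutual distances greater than $R\eps$. After rescaling and translation, these clusters range over compact sets. By (i) and (iii), this gives two uniform estimates.
\begin{enumerate}
\item[(E1)] The derivative of $\psi_j^\eps$ along a fixed element of $\mathfrak{gl}_2(\bC)$ is $O(\eps^2)$. Here we use that the corresponding vector field is tangent to $E$, so that the derivative extends continuously over $E$.
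\item[(E2)] A holomorphic vector field $\eta$ near the support of a subscheme induces a tangent vector to $\Hilb^j(\bC^2)$. Its $\kappa_\eps$-norm is at most a constant times the supremum of $|\eta|$ on the $\eps$-neighbourhood of the support.
\end{enumerate}

Now let $M$ be a closed connected symplectic four-manifold. Apply Lemmas \ref{tubes} and \ref{normal} to $W=M^n$, and write $\omega$ for the resulting normal form. Define $\Hilb^n(M)$ to be the resolution $X$. Proposition \ref{exist} is contained in the next statement.

\begin{prop}\label{sympl}
For small $\eps>0$ there is a symplectic form $\omega_\eps$ on $X$ with the following properties.
\begin{enumerate}
\item[(a)] It tames $J$.
\item[(b)] The $J$-holomorphic stable maps in class $d\beta$ are exactly those which are contracted by $\rho$ and have degree $d$.
\item[(c)] Up to symplectic deformation, $(X,\omega_\eps)$ does not depend on the choices.
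\item[(d)] If $M$ is K\"ahler, then for suitable choices $X$ is the Douady space and $\omega_\eps$ tames its complex structure.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Cover $W$ by finitely many open sets, each relatively compact in a part of a tube which induces the linear structure and on which $\omega=\omega_P$. On the free locus of such a set, put
$$\Psi_\eps=\sum_b\psi^\eps_{|b|}(v_b).$$
Let $w\in\Sigma_{P'}$ lie in the closure of this set. Near $w$ the clusters indexed by $P'$ stay a positive distance apart. So for small $\eps$, Lemma \ref{pot} shows that $\Psi_\eps$ agrees near $w$ with the function defined by the tube of $P'$. By compactness, these functions patch to an invariant function on the free locus of $W$ when $\eps$ is small. Put
$$\omega_\eps=\omega+dd^c\Psi_\eps.$$

In a tube, $\omega_\eps=\pi^*(\omega|_{\Sigma_P})+dd^c\Phi$, where $\Phi=|v|^2+\Psi_\eps$ comes from a $\prod_bU(2)$-invariant function on the fibre. Thus $dd^c\Phi$ is a coupling form. Its vertical part is $\kappa_\eps$ and its mixed part is zero. Its horizontal part is, up to sign, the value of $d^c\Phi$ on the vertical vector field given by the curvature. That vector field is tangent to $E$, so all three parts are smooth on $\widetilde N_P$. Hence $\omega_\eps$ extends to a closed form on $X$.

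By (E1), the horizontal part of $\omega_\eps$ differs from that of $\omega$ by $O(\eps^2)$. Since $J$ preserves the horizontal and vertical spaces, $\omega_\eps$ tames $J$ for small $\eps$.

(b) The group $H_2(F_P)$ is generated by extremal lines over generic points of the diagonals. These lines are all homologous in $X$, because $M$ is connected. So a contracted curve of degree $d$ has class $d\beta$.

Conversely, let $f\colon C\to X$ be holomorphic of class $d\beta$. Its $\omega_\eps$-area is a constant times $\eps^2$, while $J$ does not depend on $\eps$. Among the strata met by $\rho\circ f$, choose one, $\Sigma_P$, with the most blocks. Near a point of $C$ lying over it, $f$ maps into $\widetilde N_P$ with $v=0$. For small $\eps$, the $\omega_\eps$-area of a small neighbourhood of this point is at least half the $\omega$-area of its projection to $\Sigma_P$. Letting $\eps\to0$, we see that this holomorphic projection is constant. So some fibre of $\rho\circ f$ is nonempty, open and closed, and $\rho\circ f$ is constant.

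(c) Join two unitary linear structures by a family over $[0,1]$, using Lemma \ref{tubes}. Closed taming forms are a convex set, so the two normal forms can be joined by closed forms taming this family. The proof of Lemma \ref{normal} normalizes this path without changing its ends. The functions in Lemma \ref{pot} also form a convex set. Part (a), with a parameter, then gives a smooth family of closed symplectic manifolds over $[0,1]$.

(d) Let $J_0$ be the integrable structure. In Lemma \ref{tubes}, keep the complex structure $J_0$ on the $T_b$, and take tubes of the form
$$\phi_P(x,v)=\big(e_{x,b}(v_i)\big)_{i\in b},$$
leaving fixed the points in blocks of size one. Here $e_{x,b}\colon T_b\to M$ is a holomorphic chart at the point labelled by $b$, with identity differential, depending smoothly on $x\in\Sigma_P$. Induced tubes again have this form. Such tubes can be extended, one coordinate patch at a time, because holomorphic charts with the same $1$-jet can be interpolated linearly in a third chart. The forms $\omega_P$ tame $J_0$ along $\Sigma_P$, so Lemma \ref{normal} can be carried out with $\omega$ taming $J_0$ throughout.

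Transporting subschemes by the $e_{x,b}$ gives a smooth bijection from $X$ to the Douady space. At a point over $x\in\Sigma_P$, use the charts $e_{x,b}$ to write the Douady space locally as $T_x\Sigma_P\times F_P$. The differential of the bijection is the identity on vertical vectors. It sends the horizontal lift of $\dot x$ to $(\dot x,0)+\eta$, where $\eta$ is induced by holomorphic vector fields on the $T_b$ that vanish at the origin. By (E2),
$$|\eta|_{\kappa_\eps}=O\big((|v|+\eps)\,|\dot x|\big).$$
So the bijection is a diffeomorphism. Moreover, the complex structure of the Douady space differs by $O(|v|+\eps)$ from the direct sum of $J_0|_{T_x\Sigma_P}$ and the structure of $F_P$.

The form $\omega_\eps$ tames this direct sum uniformly for small $|v|$ and $\eps$. Thus every point of $B$ has a fixed neighbourhood over which $\omega_\eps$ tames the integrable structure for all small $\eps$. Compactness gives (d). The straight line from $\omega_\eps$ to any K\"ahler form is then a symplectic deformation.
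\end{proof}

\subsection{Extremal classes}\label{s:vir}
For an admissible family, let $\cM_d$ be the space of holomorphic stable maps to the fibres of $X\to A$, of genus $g$ with $k$ markings, which are contracted by $\rho$ and have degree $d$. Locally over $B$ it is the product of a Euclidean space with a moduli space of stable maps to $F_P$. So it is proper over $B$.

It is also open in the space of all holomorphic stable maps to the fibres. Indeed, consider a map close to a contracted one. In the complex case it projects to a Stein chart of a fibre of $B\to A$, so it is contracted. In the linear case its projection to $\Sigma_P$ is holomorphic with image in a small ball, hence constant. The map then lies in a fibre $F_P$, and $V_P/\fS_P$ is affine.

We use the virtual class of symplectic Gromov--Witten theory \cite{FO,FOOO}. Kuranishi charts are constructed locally at a stable map, and the symplectic form serves only to give compactness. Perturbing near a compact set defines the integral of any compactly supported class. This gives a class $[\cM_d/A]^{\vir}\in\HBM(\cM_d)$. We use only the following standard properties.
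\begin{enumerate}
\item[(V1)] The class is compatible with restriction to open subsets.
\item[(V2)] It is compatible with base change in $A$.
\item[(V3)] Suppose that $X\to A$ factors through a holomorphic submersion $X\to A'$ which contracts the curves in $\cM_d$. Then
$$[\cM_d/A]^{\vir}=e(\bE^\vee\otimes T_{A'/A})\cap[\cM_d/A']^{\vir}.$$
\item[(V4)] For a smooth morphism $X\to A$ of smooth quasi-projective varieties, it is the algebraic virtual class.
\end{enumerate}

Properties (V1) and (V2) hold because charts can be chosen submersive over $A$, and such charts restrict and pull back. For (V3), enlarge an obstruction space for $X/A'$ by a lift of $H^1(C,\cO_C)\otimes T_{A'/A}$. The thickened equation for the projection to $A'$ is regular, and its solutions near a constant map are the constant maps. So the chart is unchanged, and the Kuranishi section has zero component in the added bundle.

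Property (V4) is the comparison theorem of Li--Tian \cite{LT} and Siebert \cite{Si}. It is written there for a single projective manifold. By (V1) and (V3), that case suffices in genus zero, hence for Corollaries \ref{ccrc} and \ref{cup}. In higher genus we use it with holomorphic parameters, the points of $A$ entering in the same way as the moduli of the domain curve.

Let $X^k_A$ and $Z^k_A$ denote the $k$-th fibre powers over $A$. The refined intersection of $[\cM_d/A]^{\vir}$ with $Z^k_A$, in the oriented manifold $X^k_A$, is a class on $\cM_d\times_{X^k_A}Z^k_A$. This space maps properly to $Y(W)\times\Mb$. Let $\Theta_d$ be the image of the class, and put
$$\Theta^{\Hilb}(W/A)=\sum_{d\ge0}q^d\,\Theta_d\ \in\ \HBM(Y(W)\times\Mb)[[q]].$$
By (V1) and (V2), each $\Theta_d$ is a natural class.

For $M$ as in Theorem \ref{main} and $W=M^n$, capping with $\alpha_1\otimes\dots\otimes\alpha_k$ and projecting to $\Mb$ gives $\Omega^{\Hilb}_{g,k}(L\alpha_1,\dots,L\alpha_k)$. In the symplectic case these are the usual Gromov--Witten classes of $(X,\omega_\eps)$, by Proposition \ref{sympl}(b). For a complex surface the extremal classes are defined by the compact spaces $\cM_d$, whether or not the surface is K\"ahler.

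\begin{lem}\label{hodge}
Let $N\to A$ be conical, and regard $N$ also as a family over $\Sb$. For both $\Theta=\Theta^{\Sym}$ and $\Theta=\Theta^{\Hilb}$,
$$\Theta(N/A)=e(\bE^\vee\otimes T_{\Sb/A})\cap\Theta(N/\Sb).$$
\end{lem}

\begin{proof}
On the orbifold side, the obstruction bundle for $N/A$ is an extension of $\bE^\vee\otimes T_{\Sb/A}$ by the one for $N/\Sb$. On the Hilbert side, apply (V3) to $X\to\Sb$. The cycle $Z$ is locally trivial over $\Sb$, so $Z^k_A$ restricts to $Z^k_{\Sb}$ over $X^k_{\Sb}$.
\end{proof}

\section{SYM-HILB correspondence}\label{s:corr}
\subsection{The affine plane}
Let $\bT=(\bC^\times)^2$ act on $\bC^2$ with weights $t_1,t_2$. By a \emph{fixed-point class} we mean the class of the origin in a sector. The following is proved by matching the $\sR$-matrices, and hence the full cohomological field theories.

\begin{thm}[Pandharipande--Tseng {\cite[Theorem 4 and its proof]{PT1}}]\label{PT}
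For $\bC^2$, the $\bT$-equivariant class $\Omega^{\Hilb}_{g,k}(L\alpha_1,\dots,L\alpha_k)(q)$ continues analytically to $q=-1$. Under $q=-e^{iu}$ it equals $\Omega^{\Sym}_{g,k}(\alpha_1,\dots,\alpha_k)(u)$.
\end{thm}

The numerical invariants are rational in $q$ by \cite[Theorem 5]{PT1}, and the poles of the 3-point functions were located in \cite{PP}. We need these facts for the classes on $\Mb$, so we include a proof. Put $\cR=\bC[q,1/\Pi(q)]\subset\bC[[q]]$.

\begin{lem}\label{rat}
For $\Hilb^j(\bC^2)$ with $j\le n$, and for fixed-point classes $\alpha_1,\dots,\alpha_k$, the series $\Omega^{\Hilb}_{g,k}(L\alpha_1,\dots,L\alpha_k)$ lies in $H^*(\Mb)\otimes\cR[t_1,t_2]$.
\end{lem}

\begin{proof}
The insertions have compact support, so the coefficients of the series are polynomials in $t_1,t_2$. They are homogeneous, of a degree fixed by the degree in $H^*(\Mb)$. So we may set $t_1=1$ and $t_2=\hbar-1$, and it suffices to show that the series lies in $H^*(\Mb)\otimes\cR[[\hbar]]$.

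All tangent weights at the monomial ideals are units in $\bC[[\hbar]]$. We use the orthonormal basis given by these ideals. Let $\sM(q)$ be quantum multiplication by $D$. It does not depend on $q$ when $\hbar=0$, and its entries are regular away from the zeros of $\Pi$ \cite{OP1}. Let $\sY=\mathrm{Id}+O(q)$ solve
\begin{equation}\label{qde}
zq\,\partial_q\sY=\sM(q)\,\sY-\sY\,\sM(0).
\end{equation}
We use three known facts.
\begin{enumerate}
\item[(1)] By the Givental--Teleman formula \cite{T,PT1}, the classes $\Omega^{\Hilb}_{g,k}$ are given by a matrix $\sR(z)$ whose value at $z=0$ has the normalized idempotents as columns. They are polynomials in the coefficients of $\sR$, in the components of the unit in this frame, and in the inverses of these components. The matrix $\sR|_{q=0}$ is diagonal, with coefficients polynomial in the inverse tangent weights. There is a diagonal matrix $w=O(q)$ such that $\sR e^{w/z}$ solves \eqref{qde}.
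\item[(2)] The matrix $\sY$ is the series of genus zero invariants with two markings, one of which carries $1/(z-\psi)$ \cite[Proposition 8]{PT2}.
\item[(3)] For $a\in\bZ$, the matrix $\sY(t_1,t_2)\,G_a\,\sY(t_1,t_2-az)^{-1}$ is rational in $q$ \cite[Theorem 1]{OP2}. Here $G_a$ is diagonal. Up to the normalization of the basis, its entries are monomials in $q$ and $z$ times ratios of products of tangent weights shifted by integer multiples of $z$.
\end{enumerate}

By (2) and localization, each coefficient of $\sY$ is a rational function of $z$ whose poles are at $0$ and at rational multiples of tangent weights. Its expansion in $1/z$ has coefficients in $\bC[[\hbar]]$. So the entries of $\sY$ lie in $\bC[[\hbar,z]][1/z][[q]]$.

By (1) and the uniqueness of the solution of \eqref{qde},
$$\sY=\sU e^{w/z},\qquad\sU=\sR\,(\sR|_{q=0})^{-1}.$$
Since $\log\sY_{\lambda\lambda}=w_\lambda/z+\log\sU_{\lambda\lambda}$, the entries of $w$ lie in $\bC[[\hbar,q]]$, and those of $\sU$ lie in $\bC[[\hbar,z,q]]$. At $\hbar=0$ we have $\sY=\mathrm{Id}$. Hence $w=w'\hbar+O(\hbar^2)$ for some $w'$, and $\sU\equiv\mathrm{Id}\pmod\hbar$.

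Now restrict to the line $\hbar=az$. There $\sY(t_1,t_2-az)=\mathrm{Id}$, and $G_a$ is generically invertible. By (3), the restriction of $\sY$ is rational in $q$. As it solves \eqref{qde} and is regular at $q=0$, it has poles only at the zeros of $\Pi$. Thus its entries lie in $\cR[[z]]$, and its constant term is $e^{aw'}$. Taking $a=\pm1$ shows that the $e^{w'_\lambda}$ are units of $\cR$.

It follows that the two series
$$\log\sY_{\lambda\lambda}-w'_\lambda\hbar/z
\qquad\text{and}\qquad
\sY_{\mu\lambda}/\sY_{\lambda\lambda}=\sU_{\mu\lambda}/\sU_{\lambda\lambda}$$
restrict to elements of $\cR[[z]]$ on every line $\hbar=az$ with $a\in\bZ$. Write either one as $\sum c_{rs}\hbar^rz^s$, with $r\ge0$ and $s\ge-1$. Then $\sum_{r+s=m}c_{rs}a^r\in\cR$ for every $m$ and every integer $a$. By polynomial interpolation, all $c_{rs}$ lie in $\cR$.

So $\sU$ and $\sR$ have entries in $\cR[[\hbar,z]]$. Modulo $\hbar$, the components of the unit are nonzero constants, so they are invertible in $\cR[[\hbar]]$. The lemma follows from (1).
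\end{proof}

\begin{prop}\label{local}
There are integers $p,p'$, depending only on $n,g,k$, with the following property. For every $P$ and all fixed-point classes $\alpha_1,\dots,\alpha_k$ of $[V_P/\fS_P]$, the $\prod_bGL_2(\bC)$-equivariant series
$$\Pi(q)^p\,\Omega^{F_P}_{g,k}(L\alpha_1,\dots,L\alpha_k)$$
is a polynomial in $q$ of degree at most $p'$. Under $q=-e^{iu}$ it equals
$$\Pi(q)^p\,\Omega^{[V_P/\fS_P]}_{g,k}(\alpha_1,\dots,\alpha_k).$$
\end{prop}

\begin{proof}
We may restrict to the maximal torus and invert the equivariant parameters. Multiplying both targets by $\prod_b\bC^2$ multiplies both series by the same invertible class $\prod_be(\bE^\vee\otimes\bC^2)\,e(\bC^2)^{k-1}$. The targets become $\prod_b\Hilb^{|b|}(\bC^2)$ and $\prod_b[\Sym^{|b|}(\bC^2)]$, and $L$ is the tensor product of the maps for the factors.

On each side, the series of the product is the product of the series. For the Hilbert schemes this is Behrend's product formula \cite{Be}, in its equivariant form.

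For the orbifolds, the spaces of $\fS_{|b|}$-covers are finite and flat over $\overline M_{g,k+m}$. The space of $\fS_P$-covers maps with degree one to their fibre product, and its deformation and obstruction bundles are the direct sums of the pullbacks. Each extra marking is twisted in exactly one factor, and it can be forgotten in the others. Distributing the extra markings turns $u^m/m!$ into $\prod_bu^{m_b}/m_b!$. For 3-point functions these are the product formulas of \cite{Ch}.

There are finitely many choices of $P$ and of the insertions. So Theorem \ref{PT} and Lemma \ref{rat} give the result.
\end{proof}

\subsection{Proof of the main theorem}
Theorem \ref{main} is the compact case of the following local statement.

\begin{thm}\label{general}
For every admissible family $W\to A$, the series $\Pi(q)^p\,\Theta^{\Hilb}(W/A)$ is a polynomial in $q$ of degree at most $p'$. Under $q=-e^{iu}$,
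$$\Theta^{\Hilb}(W/A)=\Theta^{\Sym}(W/A)\quad\text{in }\HBM(Y(W)\times\Mb)[[u]].$$
If $W$ is compact and $A$ is a point, then $L$ is an isometry.
\end{thm}

\begin{proof}
Write $\Pi(q)^p\,\Theta^{\Hilb}=\sum_d\theta_d\,q^d$. Consider the classes $\theta_d$ with $d>p'$, and the coefficients of
$$\sum_{d\le p'}\theta_d\,(-e^{iu})^d-\Pi(-e^{iu})^p\,\Theta^{\Sym}$$
as a series in $u$. Each of them is a finite linear combination of natural classes, so it is natural. We must show that each such class $\delta$ vanishes. By Proposition \ref{vanish}, it suffices to show that $\res\delta(N/A)=0$ for conical $N$.

By Lemma \ref{hodge}, we may replace $A$ by $\Sb$. Residues commute with base change, and pullback to a finite covering is injective in cohomology. So we may change base further to the coverings $\Sigma_P$ of the components of $\Sb$.

The orbifold and its resolution are now $[N_P/\fS_P]$ and $\widetilde N_P$, as families over $\Sigma_P$. They depend only on the complex vector bundles $T_b$. Hence they are pulled back from the algebraic families given by the tautological bundles over a product of Grassmannians.

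Over that base, restricting a class on $\mathcal E$ to the zero section is the same as multiplying by the Thom class and integrating over the fibres. The Thom class is a product of fixed-point classes. By (V4), the components of $\res\Theta^{\Hilb}$ and $\res\Theta^{\Sym}$ are therefore the images, in the cohomology of the base, of the equivariant series
$$\Omega^{F_P}_{g,k}(L\alpha_1,\dots,L\alpha_k)
\quad\text{and}\quad
\Omega^{[V_P/\fS_P]}_{g,k}(\alpha_1,\dots,\alpha_k).$$
Proposition \ref{local} now gives $\res\delta=0$. Since $\Pi(-1)\ne0$, the first two assertions follow.

For the isometry, take $k=2$ and omit the factor $\Mb$. Replace $[\cM_d/A]^{\vir}$ by the diagonal of $X^2_A$. Replace $[\cK_m]^{\vir}$ by the fundamental class of the inertia orbifold, mapped to $Y(W)$ by the identity and the inversion. The difference of the two resulting classes is natural, and Lemma \ref{hodge} holds for it with no Euler class. Its residues vanish because $L$ is an isometry for $\bC^2$ \cite{BG,Ch}. Proposition \ref{vanish} shows that it is zero.
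\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W=M^n$ over a point. For a complex surface it is a complex family. For a symplectic four-manifold it is a linear family, by Lemma \ref{tubes}. The map \eqref{L} is an isometric isomorphism by Lemma \ref{iso} and Theorem \ref{general}. Cap the identity of Theorem \ref{general} with $\alpha_1\otimes\dots\otimes\alpha_k$ and project to $\Mb$. This gives (a) and (b).
\end{proof}

Lemma \ref{tubes} does not require a closed form. So Theorem \ref{general} applies to every almost complex four-manifold.

It also gives the equivariant correspondence for a torus acting holomorphically on any complex surface. One takes the associated families over products of projective spaces, and lets one insertion have compact support. For a smooth toric surface, $(g,k)=(0,3)$ and fixed-point insertions, this is the main theorem of \cite{Ch}.

\subsection{The ring structures}
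Take $(g,k)=(0,3)$ in Theorem \ref{main}. At $u=0$ the left side gives the structure constants of the Chen--Ruan product. At $q=-1$, where there is no pole, the right side gives those of the quantum corrected product. Since $L$ is an isometric isomorphism, it is a ring isomorphism. This proves Corollary \ref{ccrc}.

The extended 3-point functions are rational in $e^{iu}$, and $q\to0$ as $u\to+i\infty$. Therefore
$$\int_{\Hilb^n(M)}L\alpha_1\cup L\alpha_2\cup L\alpha_3
=\lim_{u\to+i\infty}\Omega^{\Sym}_{0,3}(\alpha_1,\alpha_2,\alpha_3)(u).$$
This proves Corollary \ref{cup}.

\end{document}
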